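\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\grk}{\operatorname{grk}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\DB}{\mathbf{D}}
\newcommand{\KB}{\mathbf{K}}
\newcommand{\poly}{\mathbf{p}}
\newcommand{\ii}{\mathbf{i}}
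\newcommand{\eps}{\varepsilon}

\title{Torus link homology without projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hogancamp--Mellit formula for the integral triply graded homology of positive torus links. An elementary functor on bimodules takes the place of the categorified Young symmetrizers, and multiplication by one variable takes the place of their eigenmaps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the theorem of Hogancamp and Mellit \cite{HM19} which determines, over the integers, the triply graded Khovanov--Rozansky homology of every positive torus link.

That theorem was reached in stages. Hogancamp \cite{Hog18} introduced bounded complexes $\KB_l$ of Soergel bimodules which categorify multiples of the one-row Young symmetrizers. Elias and Hogancamp \cite{EH19} combined them with a parity argument to treat $T(n,n)$. There followed $T(n,nk)$ and $T(n,nk\pm1)$ in \cite{Hog17}, all positive torus knots in \cite{Mel22}, and the general case in \cite{HM19}. The hard ingredient in each of these proofs is the theory of the $\KB_l$. One builds an infinite idempotent complex as a homotopy colimit of Rouquier complexes, and computes its derived endomorphism ring by an induction which also produces the ``eigenmap'' whose cone is the next symmetrizer. The later accounts known to us, such as \cite{GKS23,CGHM24}, rest on the same ingredient.

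We keep the recursion and the parity argument, and do without the symmetrizers. Where the earlier proofs insert $\KB_l$ into $l$ strands and close them up, we leave those strands open and record the multiplicity of the identity bimodule. The eigenmap can then be replaced by a chain map with a single nonzero component, namely multiplication by $x_1$. What we need to know about this map comes down to an exact sequence of four bimodules on two strands.

\subsection{Main results}

Let $Q,A,T$ record the internal, Hochschild and homological degrees, and put
\[
q=Q^2,\qquad a=AQ^{-2},\qquad t=T^2Q^{-2}.
\]
By a \emph{pair} $(v,w)$ we mean two binary sequences with the same number $l=|v|=|w|$ of ones.

\begin{definition}[\cite{HM19}]\label{def:p}
The series $\poly(v,w)\in\Z[A^{\pm1},T^{\pm1}]((Q))$ are determined by the following rules, in which $l=|w|$:
\begin{enumerate}
\item $\poly(0^n,\emptyset)=\poly(\emptyset,0^n)=\left(\frac{1+a}{1-q}\right)^n$;
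\item $\poly(v1,w1)=(t^l+a)\,\poly(v,w)$;
\item $\poly(v0,w1)=\poly(v,1w)$;
\item $\poly(v1,w0)=\poly(1v,w)$;
\item $\poly(v0,w0)=t^{-l}\poly(1v,1w)+qt^{-l}\poly(0v,0w)$.
\end{enumerate}
\end{definition}

We check in \S\ref{ss:computations} that these rules have exactly one solution. Write $F(\beta)$ for the Rouquier complex of a braid $\beta$, and $\HH$ for termwise Hochschild cohomology. As in \cite{HM19}, we normalize $H_{\mathrm{KR}}(T(m,n))$ to be the homology of $\HH(F(X_{m,n}))$, where $X_{m,n}$ is the positive braid in which $m$ parallel strands cross $n$ parallel strands.

\begin{theorem}[\cite{HM19}]\label{thm:torus}
For $m,n\ge0$, the group $H_{\mathrm{KR}}(T(m,n))$ is free abelian, lies in even homological degrees, and has graded rank $\poly(0^m,0^n)$. If $m,n\geq 1$, this equals $\frac1{1-q}\poly(10^{m-1},10^{n-1})$.
\end{theorem}

\begin{example}
The rules give $\poly(11,110)=(t+a)(1+a)$ and $\poly(01,010)=1+a$. So for the trefoil,
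\[
\poly(00,000)=\frac{t^{-1}\poly(11,110)+qt^{-1}\poly(01,010)}{1-q}=\frac{1+a}{1-q}\,(1+at^{-1}+qt^{-1}).
\]
\end{example}

To each pair we attach a positive braid $\gamma(v,w)$, with $\gamma(0^m,0^n)=X_{m,n}$. Closing all but $l$ of its strands gives a complex $\DB(v,w)$ on $l$ strands (\S\ref{ss:family}). We then apply a functor $\eps$ which sends the identity bimodule to $\Z$ and kills all other Bott--Samelson bimodules (\S\ref{ss:eps}). Put
\[
\kappa_l=\prod_{i=0}^{l-1}(t^i+a).
\]
Theorem \ref{thm:torus} is the case $l=0$ of the next statement.

\begin{theorem}\label{thm:open}
For every pair $(v,w)$, the homology of $\eps\DB(v,w)$ is free abelian and lies in even homological degrees. Its graded rank, multiplied by $\kappa_l$, is $\poly(v,w)$.
\end{theorem}

The general form of the main theorem of \cite{HM19} concerns complexes $\CB(v,w)$, obtained by inserting $\KB_l$ into a conjugate of $\gamma(v,w)$. We recover this too.

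\begin{theorem}[\cite{HM19}]\label{thm:full}
For every pair $(v,w)$, the complex $\HH(\CB(v,w))$ is homotopy equivalent to a free triply graded abelian group of graded rank $\poly(v,w)$ with zero differential.
\end{theorem}

\begin{remark}
From the theory of Soergel bimodules we quote only \eqref{eq:BS} and the braid relations for Rouquier complexes, which already underlie the definition of $H_{\mathrm{KR}}$. The $\KB_l$ play no part in Theorems \ref{thm:torus} and \ref{thm:open}. They occur in the statement of Theorem \ref{thm:full}, and there we use only their defining properties. In particular we do not assume the formula for their partial trace.
\end{remark}

\subsection{Organization}

Background is collected in \S\ref{s:prelim}. The new argument is in \S\ref{s:eps}, which ends with the exact triangle behind rule (5). Theorems \ref{thm:torus} and \ref{thm:open} are proved in \S\ref{s:torus}, and Theorem \ref{thm:full} in \S\ref{s:K}. In \S\ref{s:comparison} we say which ideas come from earlier work.

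\section{Preliminaries}\label{s:prelim}

\subsection{Gradings and parity}\label{ss:parity}

The letters $Q,A,T$ also denote upward grading shifts, and a series with nonnegative coefficients denotes the corresponding direct sum of shifts. Differentials have degree $T$, and $\Cone(X\to Y)$ is built on $T^{-1}X\oplus Y$. All homology groups that we compute are finitely generated in each $Q$-degree and vanish in $Q$-degrees $\ll0$. We write $\grk X$ for the graded rank of the \emph{homology} of $X$.

Call a complex of abelian groups \emph{even} if its homology is free abelian and vanishes in odd $T$-degrees. We will use the following \emph{parity principle}. Let $X$ have a filtration which is finite in each degree, and suppose that some page of the spectral sequence is free abelian and lies in even total $T$-degrees. Then the later differentials vanish and the extensions split, so $X$ is even and $\grk X$ is the graded rank of that page. In particular, if the outer terms of an exact triangle $X'\to X\to X''$ are even, then so is $X$, and $\grk X=\grk X'+\grk X''$.

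\subsection{Bott--Samelson bimodules and Rouquier complexes}

Let $R=R_n=\Z[x_1,\dots,x_n]$ with $\deg x_j=q$. On a bimodule, $x_j$ denotes the left action and $x_j'$ the right action. Juxtaposition means $\otimes_R$, and $\sqcup$ means $\otimes_\Z$. A braid or complex on $n$ strands is regarded as one on more strands by adding trivial strands at the end.

Put $B_i=R\otimes_{R^{s_i}}R$, with no grading shift. For a word $\ii=(i_1,\dots,i_r)$, the Bott--Samelson bimodule $B_\ii$ is $B_{i_1}\cdots B_{i_r}$. In terms of $y=x_i-x_{i+1}'$ and $z=x_i-x_i'=x_{i+1}'-x_{i+1}$ we have
\begin{equation}\label{eq:coords}
B_i=\Z[x_j: j\ne i+1][y,z]/(yz),
\end{equation}
and the multiplication map $\mu\colon B_i\to R$ is reduction modulo $z$. Rouquier complexes are products of
\[
F(\sigma_i)=\big(B_i\xrightarrow{\ \mu\ }\underline{R}\big),\qquad
F(\sigma_i^{-1})=\big(\underline{R}\xrightarrow{\ y\ }q^{-1}B_i\big),
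\]
where the underlined terms have $T$-degree zero. Up to homotopy equivalence, $F(\beta)$ depends only on the braid $\beta$. There are isomorphisms
\begin{equation}\label{eq:BS}
\begin{gathered}
B_iB_i\cong(1+q)B_i,\qquad B_iB_j\cong B_jB_i\quad(|i-j|>1),\\
B_iB_{i+1}B_i\oplus qB_{i+1}\cong B_{i+1}B_iB_{i+1}\oplus qB_i .
\end{gathered}
\end{equation}
For these two facts see \cite{Rou06,Kho07}, and \cite{EK10,Kra10} for integer coefficients.

\begin{lemma}\label{lem:two}
Let $Z_i=\big(q^2R\xrightarrow{y}qB_i\xrightarrow{z}B_i\xrightarrow{\mu}R\big)$. Then $Z_iB_i\simeq0$ and $F(\sigma_i)B_i\simeq qT^{-1}B_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:coords}, $Z_i$ is exact. Its terms are free left $R$-modules, so it is contractible over $R$. Likewise $F(\sigma_i)\simeq T^{-1}\ker\mu\cong qT^{-1}R$ as complexes of left $R$-modules. The left and right actions of $R^{s_i}$ agree on all terms, so both equivalences are right $R^{s_i}$-linear. Now apply $-\otimes_RB_i=-\otimes_{R^{s_i}}R$.
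\end{proof}

\subsection{Partial traces}

Following \cite[\S3]{Hog18}, let $\DC_n$ be the bounded derived category of graded $R_n$-bimodules. Its cohomological degree is the $A$-degree. We view $\DC_n$ as an additive category and form its homotopy category $\KC^b(\DC_n)$, whose cohomological degree is the $T$-degree. Bott--Samelson bimodules are free on each side, so bounded complexes of them act on $\KC^b(\DC_n)$ from the left and from the right.

The \emph{partial trace} $\Tr\colon\DC_n\to\DC_{n-1}$ sends $Y$ to the total complex, in the $A$-direction, of
\[
Y\xrightarrow{\ x_n'-x_n\ }aY .
\]
We apply it termwise to objects of $\KC^b(\DC_n)$. By the Koszul resolution, $\HH(Y)$ is the cohomology of $\Tr^n(Y)$.

\begin{lemma}\label{lem:markov}
Let $X,X'$ be bounded complexes of Bott--Samelson bimodules.
\begin{enumerate}
\item If $X,X'$ are on $n-1$ strands and $Y\in\KC^b(\DC_n)$, then $\Tr(XYX')\cong X\Tr(Y)X'$.
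\item If $X$ is on $n$ strands and $X'$ involves only the strands $l+1,\dots,n$, then $\Tr^{n-l}(XX')\cong\Tr^{n-l}(X'X)$.
\item $\Tr(R_n)\cong\frac{1+a}{1-q}R_{n-1}$ and $\Tr(B_{n-1})\cong\big(a+q\frac{1+a}{1-q}\big)R_{n-1}$.
\item $\Tr F(\sigma_{n-1})\simeq R_{n-1}$ and $\Tr F(\sigma_{n-1}^{-1})\simeq q^{-1}aT\,R_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), put $S=\Z[x_{l+1},\dots,x_n]$. Up to a shift, $\Tr^{n-l}$ is $S\otimes^L_{S\otimes S}-$. The terms of $X'$ are free over $S$ on each side, so both traces are naturally $X'\otimes^L_{S\otimes S}X$, term by term.

For (3) and (4), put $S=R_{n-1}$. By \eqref{eq:coords}, we have $R_n=S\oplus yS[y]$ and $B_{n-1}=S[z]\oplus yS[y]$ as $S$-bimodules. On them $x_n'-x_n$ acts by $0$ and by $z$, respectively. With $W=(1+a)\,yS[y]$, this gives
\[
\Tr(R_n)=S\oplus aS\oplus W,\qquad
\Tr(B_{n-1})=\big(S[z]\xrightarrow{z}aS[z]\big)\oplus W\cong aS\oplus W,
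\]
which is (3). The component of $\Tr(\mu)$ landing in $aS\oplus W$ is an isomorphism, and so is the component of $\Tr(y)$ landing in $q^{-1}W$. Cancelling them proves (4).
\end{proof}

Call an object of $\KC^b(\DC_n)$ \emph{standard} if it is homotopy equivalent to a complex whose terms are finite direct sums of objects $U\otimes B_\ii$. Here $U$ is a free $(Q,A)$-graded abelian group which is bounded in $A$-degree, bounded below in $Q$-degree, and of finite rank in each degree. Standard complexes are closed under shifts, cones, tensoring with such $U$, and multiplication by bounded complexes of Bott--Samelson bimodules.

\begin{lemma}\label{lem:standard}
The partial trace of a standard complex is standard.
\end{lemma}

\begin{proof}
It suffices to treat $B_\ii$, and we use induction on the length of $\ii$. By \eqref{eq:BS} and the inductive hypothesis, the claim is unaffected by applying a braid move or a commutation to $\ii$, and it holds if $\ii$ has two equal adjacent letters. By Tits's word property \cite[Theorem 3.3.1]{BB05}, such moves either produce two equal adjacent letters, or lead to any chosen reduced word for the same permutation. Every element of $S_n$ has a reduced word using the letter $n-1$ at most once. For such a word, apply Lemma \ref{lem:markov}(1) and (3).
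\end{proof}

\section{The multiplicity of the identity}\label{s:eps}

\subsection{The functor $\eps$}\label{ss:eps}

Let $I=(x_1,\dots,x_n)\subset R_n$. For a bimodule $M$, put $\overline M=M/MI$ and
\[
\eps(M)=\operatorname{image}\Big(\{\xi\in\overline M: I\xi=0\}\longrightarrow\overline M/I\overline M\Big).
\]
For $Y\in\DC_n$, let $\eps(Y)$ be $\eps$ of the cohomology of $Y$. This is an additive functor to bigraded abelian groups, which we apply termwise to complexes. It commutes with shifts and direct sums, and it sends left multiplication by any $x_j$ to zero. Clearly $\eps(R)=\Z$ and $\eps(R_1\sqcup Y)\cong\eps(Y)$. On zero strands $\eps$ just takes cohomology, so $\HH=\eps\Tr^n$.

\begin{lemma}\label{lem:kill}
We have $\eps(B_iY)=0$ for all $Y\in\DC_n$. Hence $\eps(F(\beta)X)\simeq\eps(X)$ for all $\beta\in\Br_n$ and $X\in\KC^b(\DC_n)$. If $X$ is standard, then also $\eps(XF(\beta))\simeq\eps(X)$.
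\end{lemma}

\begin{proof}
Multiplication by $B_i$ is exact, so we may take $Y$ to be a bimodule $M$. An element of $\overline{B_iM}=R\otimes_{R^{s_i}}\overline M$ has a unique expression $\xi=1\otimes\xi_0+x_i\otimes\xi_1$, and
\[
x_{i+1}\xi=1\otimes\big((x_i+x_{i+1})\xi_0+x_ix_{i+1}\xi_1\big)-x_i\otimes\xi_0 .
\]
If $I\xi=0$ then $\xi_0=0$, so $\xi\in I\,\overline{B_iM}$. This proves the first claim. Consequently only the term $R$ of $F(\sigma_i^{\pm1})$ contributes to $\eps(F(\sigma_i^{\pm1})X)$. The same holds on the other side for standard $X$, because $B_\ii B_i$ is a nonempty word.
\end{proof}

The next lemma says that, in the even case, $\eps$ controls every functor which kills the nonempty words.

\begin{lemma}\label{lem:product}
Let $G$ be an additive functor from $\DC_n$ to bounded triply graded complexes of abelian groups, commuting with shifts and direct sums. Suppose that $G(B_\ii)$ is acyclic for every nonempty word $\ii$, and that $G(R)$ is even with homology of finite total rank. If $X$ is standard and $\eps(X)$ is even, then the total complex $G(X)$ is even, and
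\[
\grk G(X)=\grk G(R)\cdot\grk\eps(X).
\]
\end{lemma}

\begin{proof}
We may assume that each term of $X$ is the direct sum of an object $U^k\otimes R$ and objects $U'\otimes B_\ii$ with $\ii$ nonempty. Put $U=\bigoplus_k T^kU^k$, and let $V$ be the homology of $G(R)$. The double complex $G(X)$ has a spectral sequence with first page $U\otimes V$. The differential on this page is induced by the components $d\colon U^k\otimes R\to U^{k+1}\otimes R$ of the differential of $X$.

The matrix entries of $d$ lie in $\HH(R)=R\otimes\Lambda[\theta_1,\dots,\theta_n]$, where $\deg\theta_j=a$. Give the degree $Q^iA^j$ the weight $i+3j$, so that the $x_j$ and $\theta_j$ have positive weight. Then $d=d_0+d_1$, where $d_0$ is a degree-preserving integer matrix and $d_1$ strictly lowers the weight in $U$. Since $\eps(d_1)$ must also preserve degrees, it vanishes, and so $\eps(X)=(U,d_0)$.

Filter the first page by the weight in $U$. This filtration is finite in each degree, since $V$ has finite rank. The associated graded complex is $\eps(X)\otimes V$, which is even. Apply the parity principle to this filtration, and then to the double complex.
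\end{proof}

\subsection{An exact triangle}

For $i\le j$ write
\[
[i,j]=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1},\qquad [j,i]=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i .
\]
Let $L_{l+1}=[l+1,1]\,[1,l+1]\in\Br_{l+1}$ be the Jucys--Murphy braid.

\begin{proposition}\label{prop:triangle}
Let $l\ge0$, and let $X\in\KC^b(\DC_{l+1})$ be standard with $\eps(X)$ even. There is an exact triangle
\[
qt^{-l}\,\eps\Tr(X)\longrightarrow\eps\Tr\big(F(L_{l+1})X\big)\longrightarrow C
\]
in which $C$ is even and $\grk C=(1+at^{-l})\grk\eps(X)$.
\end{proposition}

\begin{proof}
Put $\Phi=\eps\Tr$, a functor on $\DC_{l+1}$. By Lemmas \ref{lem:markov}(1) and \ref{lem:kill},
\begin{equation}\label{eq:Phi}
\Phi(B_iY)=0\quad\text{for } i<l .
\end{equation}
If $l\ge1$, then $\Phi$ also sends left multiplication by $x_1$ to zero.

Consider the complexes $c_\pm=F(\sigma_l^{\pm1})\cdots F(\sigma_1^{\pm1})$. Their terms are shifts of the bimodules $B_J$ for $J\subset\{1,\dots,l\}$, where the letters of $J$ are written in decreasing order. With $E=B_l\cdots B_1$, the first term of $c_+$ is $T^{-l}E$, and the last term of $qt^{-l}c_-$ is $qT^{-l}E$. For $Y\in\DC_{l+1}$ define
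\[
\zeta\colon qt^{-l}\,\Phi(c_-Y)\longrightarrow\Phi(c_+Y)
\]
to be induced by $x_1'\colon qE\to E$ on these two terms, and to be zero on all others.

\smallskip
\textbf{Step 1: $\zeta$ is a chain map.} The terms next to $E$ in $c_\pm$ are the $B_J$ where $J$ omits one letter $j$. The operator $x_1'$ commutes with the differentials of $c_\pm$, so it suffices to show that $x_1'\colon qB_J\to B_J$ induces zero on $\Phi(B_JY)$. If $j\ge2$, then $B_{j-1}$ commutes to the front of $B_J$, and $\Phi(B_JY)=0$ by \eqref{eq:Phi}. If $j=1$, then $x_1'=x_1$ on $B_J$, and $\Phi$ kills this map.

Since $\zeta$ is natural in $Y$, we obtain an additive functor $G(Y)=\Cone(\zeta)$. We check that it satisfies the hypotheses of Lemma \ref{lem:product}.

\smallskip
\textbf{Step 2: $G(B_iY)$ is acyclic for $2\le i\le l$.} The braid relations give $F(\sigma_{i-1})c_\pm\simeq c_\pm F(\sigma_i)$. By \eqref{eq:Phi} and Lemma \ref{lem:two},
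\[
\Phi(c_\pm B_iY)\cong\Phi(F(\sigma_{i-1})c_\pm B_iY)\simeq\Phi(c_\pm F(\sigma_i)B_iY)\simeq qT^{-1}\Phi(c_\pm B_iY).
\]
A bounded complex with this property is contractible. So the source and target of $\zeta$ are both contractible.

\smallskip
\textbf{Step 3: $G(B_1Y)$ is acyclic.} Suppose that $J$ omits some $j\ge2$. In $B_JB_1$ the letters smaller than $j$ form a nonempty block, which commutes to the front. Hence $\Phi(B_JB_1Y)=0$. Only four terms of $G(B_1Y)$ remain. Up to signs and shifts, they form the complex obtained by applying $\Phi(B_l\cdots B_2\,(-)\,B_1Y)$ to
\[
q^2R\xrightarrow{\ y\ }qB_1\xrightarrow{\ x_1'\ }B_1\xrightarrow{\ \mu\ }R .
\]
Now $x_1'=x_1-z$, and $x_1$ passes through $B_l\cdots B_2$ to the far left, where $\Phi$ kills it. So our complex is a shift of $\Phi(B_l\cdots B_2\,Z_1B_1Y)$, which is contractible by Lemma \ref{lem:two}.

\smallskip
\textbf{Step 4: $G(R)$ is even, of graded rank $1+at^{-l}$.} If $l=0$, then $G(R)$ is the cone of $x_1$ acting on $\Z[x_1]\otimes\Lambda[\theta_1]$, and the claim is clear. If $l\ge1$, Lemmas \ref{lem:markov} and \ref{lem:kill} give $\Phi(c_+)\simeq\Z$ and $qt^{-l}\Phi(c_-)\simeq at^{-l}T\,\Z$. These lie in different $A$-degrees, so the cone has homology $\Z\oplus at^{-l}\Z$.

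\smallskip
Finally, put $X'=F([1,l+1])X$. Then $c_-X'\simeq X$, $c_+X'\simeq F(L_{l+1})X$ and $\eps(X')\simeq\eps(X)$. Take $C=G(X')$ and apply Lemma \ref{lem:product}.
\end{proof}

\section{Torus link homology}\label{s:torus}

\subsection{Partial closures of braids}

For $\beta\in\Br_N$ and $\beta'\in\Br_{N'}$, write $\beta\sim_l\beta'$ if
\[
\Tr^{N-l}F(\beta)\simeq\Tr^{N'-l}F(\beta').
\]
This relation implies $\sim_k$ for $k\le l$. By Lemma \ref{lem:markov}, it is preserved under multiplication on either side by $\Br_l$, and it allows two moves:
\begin{itemize}
\item conjugation by a braid on the strands $l+1,\dots,N$;
\item the Markov move $\delta\sigma_{N-1}\delta'\sim_l\delta\delta'$, from $N$ strands to $N-1$, where $\delta,\delta'\in\Br_{N-1}$ and $l<N$.
\end{itemize}
For $\delta\in\Br_{N-1}$, let $\delta^+\in\Br_N$ be its image under $\sigma_i\mapsto\sigma_{i+1}$.

\begin{lemma}\label{lem:left}
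Let $\delta\in\Br_{N-1}$ and $1\le k\le N-1$. Then
\[
\delta^+[1,k+1]\sim_k[1,k]\,\delta,\qquad [k+1,1]\,\delta^+\sim_k\delta\,[k,1],
\]
where the left sides have $N$ strands and the right sides have $N-1$.
\end{lemma}

\begin{proof}
Put $\rho=[k,N-1]$. Using $\eta^+[1,N]=[1,N]\eta$ for $\eta\in\Br_{N-1}$, one conjugation and one Markov move give
\[
\delta^+[1,k+1]=\delta^+[1,N](\rho^+)^{-1}\sim_k(\rho^{-1}\delta)^+[1,N]=[1,N]\rho^{-1}\delta\sim_k[1,N-1]\rho^{-1}\delta=[1,k]\delta .
\]
For the second claim, read every word backwards.
\end{proof}

\subsection{A family of complexes}\label{ss:family}

For a binary sequence $v$ of length $r$, define the shuffle braid $\alpha_v\in\Br_r$ by
\[
\alpha_\emptyset=1,\qquad \alpha_{v1}=\alpha_v^+,\qquad \alpha_{v0}=\alpha_v^+\,[1,|v|+1].
\]
Let $\beta_v$ be the same word read backwards. To picture $\alpha_v$, label the strands $1,2,\dots,r$ by the letters of $v$, starting from the last letter. Read from left to right, $\alpha_v$ brings the strands labelled $1$ to the first positions. No two strands cross twice, and strands with equal labels do not cross.

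Put $X_{m,n}=\alpha_{1^n0^m}$. For $n\ge1$, the moves of Lemma \ref{lem:left} turn $X_{m,n}=X_{m-1,n}^+[1,n+1]$ into $[1,n]X_{m-1,n}$, and eventually into the usual torus braid $[1,n]^m$. So $X_{m,n}$ closes to $T(m,n)$.

Let $v$ have $m$ zeros, let $w$ have $n$ zeros, and let each have $l$ ones. Put $u=1^{n+1}v$, and let $r$ be its length. Then
\begin{gather}
\beta_{0w}=\beta_w,\qquad \beta_{1w}=[l+1,l+n+1]\,\beta_w,\qquad \alpha_{1^nv}=\alpha_v\,(1_l\sqcup X_{m,n}),\label{eq:sh1}\\
\alpha_{1^{n+1}0v}=[r-n,r+1]\,\alpha_u,\qquad [r-n,r]\,\alpha_u=\alpha_u\,[l+1,l+n+1].\label{eq:sh2}
\end{gather}
Indeed, in each identity the two sides are positive words in which no two strands cross twice, and they give the same permutation. For the last one, note that $\alpha_u$ carries the strands $r-n,\dots,r$ in parallel to the positions $l+1,\dots,l+n+1$.

\begin{definition}
With this notation, put
\[
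\gamma(v,w)=\beta_w\,\alpha_{1^nv}\in\Br_{l+m+n},\qquad \DB(v,w)=\Tr^{m+n}F(\gamma(v,w))\in\KC^b(\DC_l).
\]
\end{definition}

The complex $\DB(v,w)$ is standard by Lemma \ref{lem:standard}.

\subsection{The computations}\label{ss:computations}

\begin{lemma}\label{lem:braids}
Let $l=|w|$. Whenever the argument on the left is a pair, we have:
\begin{enumerate}
\item[(a)] $\gamma(v1,w1)=\gamma(v,w)^+$;
\item[(b)] $\gamma(v0,w1)\sim_{l+1}[1,l+1]\,\gamma(v,1w)$;
\item[(c)] $\gamma(v1,w0)\sim_l\gamma(1v,w)\,[l,1]$;
\item[(d)] $\gamma(v0,w0)\sim_{l+1}L_{l+1}\,\gamma(1v,1w)$;
\item[(e)] $\gamma(0v,0w)\sim_l\gamma(1v,1w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the number of zeros in $w$. Part (a) holds by definition. For (b), use Lemma \ref{lem:left} with $k=l+n+1$, and then \eqref{eq:sh1}:
\[
\gamma(v0,w1)=(\beta_w\alpha_{1^nv})^+[1,l+n+2]\sim_{l+1}[1,l+n+1]\,\beta_w\alpha_{1^nv}=[1,l+1]\,\beta_{1w}\alpha_{1^nv}.
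\]
By definition,
\[
\gamma(v1,w0)=[l+1,1]\,\gamma(1v,w)^+,\qquad \gamma(v0,w0)=[l+1,1]\,\gamma(1v0,w1).
\]
So (c) follows from Lemma \ref{lem:left} with $k=l$, and (d) follows from (b). For (e), take $u$ and $r$ as in \eqref{eq:sh2}. A Markov move and a conjugation give
\begin{align*}
\gamma(0v,0w)=\beta_w[r-n,r+1]\alpha_u&\sim_l\beta_w[r-n,r]\alpha_u\\
&=\beta_w\alpha_u[l+1,l+n+1]\sim_l\beta_{1w}\alpha_u=\gamma(1v,1w).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Write $\mathbf E(v,w)=\eps\DB(v,w)$. The braids $\gamma(0^n,\emptyset)$ and $\gamma(\emptyset,0^n)$ are trivial, so
\begin{equation}\label{eq:base}
\mathbf E(0^n,\emptyset)\cong \mathbf E(\emptyset,0^n)\cong\left(\tfrac{1+a}{1-q}\right)^n\Z .
\end{equation}
Parts (a)--(c) of Lemma \ref{lem:braids}, together with Lemma \ref{lem:kill} and $\eps(R_1\sqcup Y)\cong\eps(Y)$, give
\begin{equation}\label{eq:easy}
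\mathbf E(v1,w1)\simeq \mathbf E(v,w),\qquad \mathbf E(v0,w1)\simeq \mathbf E(v,1w),\qquad \mathbf E(v1,w0)\simeq \mathbf E(1v,w).
\end{equation}
Now let $l=|v|=|w|$ and $X=\DB(1v,1w)$. Parts (d) and (e) say that $\DB(v0,w0)\simeq\Tr(F(L_{l+1})X)$ and $\DB(0v,0w)\simeq\Tr(X)$. Provided that $\mathbf E(1v,1w)$ is even, Proposition \ref{prop:triangle} therefore gives an exact triangle
\begin{equation}\label{eq:hard}
qt^{-l}\,\mathbf E(0v,0w)\longrightarrow \mathbf E(v0,w0)\longrightarrow C
\end{equation}
with $C$ even and $\grk C=(1+at^{-l})\grk \mathbf E(1v,1w)$.

We prove that $\mathbf E(v,w)$ is even by induction on the number $N$ of strands of $\gamma(v,w)$. In \eqref{eq:easy} each pair on the right has one strand fewer than the pair on the left. In \eqref{eq:hard}, $(1v,1w)$ has one strand fewer than $(v0,w0)$, while $(0v,0w)$ has the same number.

Suppose that the claim fails for $N$ and holds for fewer strands. There are finitely many pairs with $N$ strands, so there is a least $Q$-degree $d$ in which one of their complexes fails to be even. By \eqref{eq:base} and \eqref{eq:easy}, the offending pair has the form $(v0,w0)$. Since $qt^{-l}=Q^{2l+2}T^{-2l}$, the first term of \eqref{eq:hard} is even in $Q$-degree $d$, by the minimality of $d$. So is $C$. Hence so is $\mathbf E(v0,w0)$, a contradiction.

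Graded ranks therefore add in \eqref{eq:hard}. Since $\kappa_{l+1}=(t^l+a)\kappa_l$, equations \eqref{eq:base}--\eqref{eq:hard} show that the series $\kappa_{|v|}\grk \mathbf E(v,w)$ satisfy rules (1)--(5) of Definition \ref{def:p}. The same induction, on $N$ and then on the $Q$-degree, shows that any two solutions of these rules agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We have $\eps\DB(0^m,0^n)=\HH(F(X_{m,n}))$ and $\kappa_0=1$, so Theorem \ref{thm:open} applies. The last assertion is rule (5) with $l=0$.
\end{proof}

\section{The complexes $\CB(v,w)$}\label{s:K}

Hogancamp's symmetrizers $\KB_l$, in the normalization of \cite{HM19}, are bounded complexes of Bott--Samelson bimodules on $l$ strands with the following properties:
\begin{enumerate}
\item[(K1)] $\KB_0=\Z$ and $\KB_1=\Cone(x_1\colon qR_1\to R_1)$;
\item[(K2)] $\KB_{l+1}$ is equivalent to the cone of a chain map $\phi\colon q(\KB_l\sqcup R_1)\to t^l(\KB_l\sqcup R_1)F(L_{l+1})$;
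\item[(K3)] $\KB_lF(\sigma_i)\simeq\KB_l$ for $i<l$.
\end{enumerate}
What follows holds for any such sequence of complexes. If $v$ has $m$ zeros and $w$ has $n$ zeros, and each has $l$ ones, put
\[
\CB(v,w)=F(\alpha_v)\,\big(\KB_l\sqcup F(X_{m,n})\big)\,F(\beta_w).
\]
This is the complex of \cite{HM19}, with the strands numbered in the opposite order. By \eqref{eq:sh1} and Lemma \ref{lem:markov}(1),(2),
\begin{equation}\label{eq:CD}
\HH(\CB(v,w))\simeq\HH\big(\KB_lF(\gamma(v,w))\big)\cong\HH\big(\KB_l\DB(v,w)\big).
\end{equation}

\begin{lemma}\label{lem:K}
If $X\in\KC^b(\DC_l)$ is standard and $\eps(X)$ is even, then $\HH(\KB_lX)$ is even of graded rank $\kappa_l\grk\eps(X)$.
\end{lemma}

\begin{proof}
By (K3) and Lemma \ref{lem:two}, $\KB_lB_i\simeq qT^{-1}\KB_lB_i$. This complex is bounded, so $\KB_lB_i\simeq0$. By Lemma \ref{lem:product} for the functor $\HH(\KB_l\,-)$, it is thus enough to show that $\HH(\KB_l)$ is even of graded rank $\kappa_l$. This is clear for $l=0$. We assume the lemma for $l$ and prove this for $l+1$.

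By (K2), $\HH(\KB_{l+1})$ is equivalent to the cone of $\HH(\phi)\colon M\to M'$. The homology of the source is
\[
H(M)=qH(\HH(\KB_l))\otimes\Z[x_{l+1}]\otimes\Lambda[\theta_{l+1}],
\]
so $M$ is even of graded rank $q\frac{1+a}{1-q}\kappa_l$. The target is $M'=t^l\HH(\KB_l\Tr F(L_{l+1}))$. By Proposition \ref{prop:triangle} with $X=R_{l+1}$, the complex $\eps\Tr F(L_{l+1})$ is even of graded rank $1+at^{-l}+qt^{-l}\frac{1+a}{1-q}$. By induction, $M'$ is even and
\[
\grk M'=\kappa_{l+1}+\grk M .
\]
It remains to show that $H(M)\to H(M')$ is injective with free cokernel, or equivalently that it is injective after tensoring with any field $\Bbbk$.

Left multiplication by $x_1$ is null-homotopic on $\KB_1$. By (K2) and induction, some power of it is null-homotopic on $\KB_{l+1}$. Right multiplication by $x_i-x_{i+1}$ on $\KB_{l+1}$ factors through $\KB_{l+1}B_i\simeq0$. The left and right actions agree on $\HH$, so a power of $x_{l+1}$ is null-homotopic on $\HH(\KB_{l+1})$.

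By Lemma \ref{lem:standard}, $M$ and $M'$ are homotopy equivalent to bounded complexes of free abelian groups. Their homology is free, so it commutes with $-\otimes\Bbbk$. By the long exact sequence of the cone, the kernel of $H(M)\otimes\Bbbk\to H(M')\otimes\Bbbk$ is killed by a power of $x_{l+1}$. But $H(M)\otimes\Bbbk$ is free over $\Bbbk[x_{l+1}]$, so the kernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
By \eqref{eq:CD}, Lemma \ref{lem:K} and Theorem \ref{thm:open}, the complex $\HH(\CB(v,w))$ is even of graded rank $\poly(v,w)$. By Lemma \ref{lem:standard} it is homotopy equivalent to a bounded complex of free abelian groups. Such a complex with free homology is homotopy equivalent to its homology.
\end{proof}

\section{Comparison with earlier proofs}\label{s:comparison}

The recursion and the shuffle braids are those of \cite{HM19}, and Lemma \ref{lem:braids} is an algebraic form of the isotopies used there. The parity principle, and the plan of resolving a Jucys--Murphy braid by an exact triangle, are due to Elias and Hogancamp \cite{EH19}. Induction on a grading was proposed for torus links by Mellit \cite{Mel22}. Here it removes the separate treatment of $(0^m,0^n)$, for which \cite{HM19} appeals to \cite[Proposition 4.12]{EH19}.

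Lemma \ref{lem:markov} is well known; see \cite[\S3]{Hog18}. Lemma \ref{lem:standard} is the familiar reduction of braid-like graphs used by Wu \cite{Wu08} and Rasmussen \cite{Ras15}, and a closely related statement is \cite[Lemma 2.37]{BC26}. Killing the words which begin in a parabolic subgroup, as in \eqref{eq:Phi}, is the idea behind the anti-spherical category \cite{LW22}. The surviving words $B_l\cdots B_j$ recall the zigzag complexes of \cite{KS02}. We use no results from these last two papers.

Our contribution is \S\ref{s:eps}, which stands in for the construction and structure theory of the symmetrizers in \cite[\S\S2, 4]{Hog18}. Absorption of crossings becomes Lemma \ref{lem:kill}. The partial trace formula for $\KB_{l+1}$ becomes the identity $\eps(R_1\sqcup Y)\cong\eps(Y)$. The eigenmap $\phi$, which has to be extended over the whole complex $\KB_l$, becomes the map $\zeta$. No extension problem arises for $\zeta$, because $\eps$ sends to zero the terms that $\KB_l$ kills only up to homotopy.

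\begin{thebibliography}{CGHM24}

\bibitem[BB05]{BB05} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BC26]{BC26} W.~Ballinger and L.~Conners, \emph{HOMFLY homology for oriented tangles}, arXiv:2611.09367.

\bibitem[CGHM24]{CGHM24} C.~Caprau, N.~Gonz\'alez, M.~Hogancamp and M.~Mazin, \emph{Khovanov--Rozansky homology of Coxeter knots and Schr\"oder polynomials for paths under any line}, arXiv:2407.18123.

\bibitem[EH19]{EH19} B.~Elias and M.~Hogancamp, \emph{On the computation of torus link homology}, Compos. Math. 155 (2019), 164--205.

\bibitem[EK10]{EK10} B.~Elias and D.~Krasner, \emph{Rouquier complexes are functorial over braid cobordisms}, Homology Homotopy Appl. 12 (2010), 109--146.

\bibitem[GKS23]{GKS23} E.~Gorsky, O.~Kivinen and J.~Simental, \emph{Algebra and geometry of link homology}, Bull. Lond. Math. Soc. 55 (2023); arXiv:2108.10356.

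\bibitem[HM19]{HM19} M.~Hogancamp and A.~Mellit, \emph{Torus link homology}, arXiv:1909.00418.

\bibitem[Hog17]{Hog17} M.~Hogancamp, \emph{Khovanov--Rozansky homology and higher Catalan sequences}, arXiv:1704.01562.

\bibitem[Hog18]{Hog18} M.~Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links}, Geom. Topol. 22 (2018), 2943--3002.

\bibitem[Kho07]{Kho07} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18 (2007), 869--885.

\bibitem[Kra10]{Kra10} D.~Krasner, \emph{Integral HOMFLY-PT and $sl(n)$-link homology}, Int. J. Math. Math. Sci. (2010); arXiv:0910.1790.

\bibitem[KS02]{KS02} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem[LW22]{LW22} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical category}, Adv. Math. 405 (2022).

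\bibitem[Mel22]{Mel22} A.~Mellit, \emph{Homology of torus knots}, Geom. Topol. 26 (2022), 47--70.

\bibitem[Ras15]{Ras15} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015), 3031--3104.

\bibitem[Rou06]{Rou06} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006), 137--167.

\bibitem[Wu08]{Wu08} H.~Wu, \emph{Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. 360 (2008), 3365--3389.

\end{thebibliography}

\end{document}
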